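\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{The contact process on random hyperbolic graphs:\\ the critical exponent is not universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on random hyperbolic graphs with a $d$-dimensional boundary and degree exponent $\tau\ge3$. Linker, Mitsche, Schapira and Valesin suggested that on scale-free graphs the survival probability vanishes, as the infection rate $\lambda$ tends to zero, with an exponent that depends only on the degree distribution. We show that this fails. At zero or low temperature, for $3<\tau<d+1$ and large density, the survival probability is of exact order
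\[
\lambda\big(\lambda^2/\log(1/\lambda)\big)^{d(\tau-2)/(d+1-\tau)}.
\]
The exponent $2\tau-3$ of the configuration model is recovered at high temperature, and also at $\tau=3$, a case those authors left open. The upper bounds rest on an inequality for interacting hubs that holds on arbitrary graphs.
\end{abstract}

\section{Introduction}

On many models of complex networks, an infection with an arbitrarily small transmission rate $\lambda$ can persist forever, because vertices of large degree store it and pass it to one another \cite{BBCS,CD}. The main quantitative question is then how fast the survival probability vanishes with $\lambda$. For the configuration model with degree exponent $\tau>5/2$, it is $\lambda^{2\tau-3}$ up to a power of $\log(1/\lambda)$ \cite{MVY}. The same exponent appears for preferential attachment with $\tau\ge3$ \cite{Can}.

Linker, Mitsche, Schapira and Valesin \cite{LMSV} proved that the exponents of the configuration model also hold for random hyperbolic graphs with $2<\tau<3$, although these graphs are far from being trees. They suggested that the exponent is determined by the degree distribution, with only the logarithmic correction depending on the model, and they asked how general this phenomenon is. We answer this question for hyperbolic graphs of higher dimension, which have an infinite component also when $\tau>3$.

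\subsection*{The hyperbolic graph model}

Fix $d\ge1$, $\alpha>1/2$, $\nu>0$ and $\delta\in(1,\infty]$. Let $\mu$ be the law on $[1,\infty)$ with $\mu([w,\infty))=w^{-2\alpha}$. The vertices $v=(x_v,w_v)$ of the graph $\mathbf G$ are the points of a Poisson process on $\R^d\times[1,\infty)$ with intensity $\nu\,dx\,\mu(dw)$, together with a root $o=(0,w_o)$, where $w_o$ is independent with law $\mu$. We call $w_v$ the \emph{weight} of $v$. Given the vertices, each pair $u,v$ is joined independently with probability
\[
\varphi\Big(\frac{|x_u-x_v|^d}{w_uw_v}\Big),\qquad \varphi(t)=\min(1,t^{-\delta}),
\]
where $\varphi=\one_{[0,1]}$ if $\delta=\infty$. The degrees follow a power law with exponent $\tau=2\alpha+1$.

Write $w=e^{dh/2}$. For $\delta=\infty$ the rule becomes $|x-x'|\le e^{(h+h')/2}$. This is the half-space version of the hyperbolic graph of \cite{KPKVB} in dimension $d+1$, and for $d=1$ it is the infinite graph of \cite{LMSV}. The parameter $1/\delta$ is the temperature. The graph $\mathbf G$ is also known as the infinite geometric inhomogeneous random graph \cite{BKL}, and is a continuum form of scale-free percolation \cite{DHH}.

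\subsection*{The contact process}

Each infected vertex recovers at rate $1$ and infects each neighbor at rate $\lambda$; see \cite{Lig}. We write $\xi_t^u$ for the infected set at time $t$ when only $u$ is infected at time $0$. On a given graph, put
\[
p(u)=\P(\xi^u_t\ne\varnothing\text{ for all }t),\qquad \cG(u,z)=\int_0^\infty\P(z\in\xi_t^u)\,dt.
\]
The survival probability $\gamma(\lambda)$ is the expectation of $p(o)$ over the graph $\mathbf G$.

\subsection*{Our results}

All asymptotics are as $\lambda\to0$, and $f\asymp g$ means that $f/g$ stays between two positive constants. The number $\nu_0$ depends only on $d$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\delta\in(2,\infty]$ and $\alpha>1$. If $\alpha<d/2$ and $\nu\ge\nu_0$, then
\[
\gamma(\lambda)\asymp\lambda\Big(\frac{\lambda^2}{\log(1/\lambda)}\Big)^{\frac{d(2\alpha-1)}{d-2\alpha}}.
\]
If $\alpha\ge d/2$, then $\gamma(\lambda)=O(\lambda^q)$ for every $q$.
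\end{theorem}

The second result gives the cases in which the exponent $2\tau-3=4\alpha-1$ does hold.

\begin{theorem}\label{thm:univ}
Let $\alpha\ge1$. For all $d,\delta,\nu$ we have $\gamma(\lambda)\le C\lambda^{4\alpha-1}/\log(1/\lambda)^{2\alpha-1}$. Moreover, for $\nu\ge\nu_0$:
\begin{enumerate}
\item[(i)] if $\alpha=1$, then $\gamma(\lambda)\asymp\lambda^3/\log(1/\lambda)$;
\item[(ii)] if $\delta<2$ and $d\ge2$, then $\gamma(\lambda)\ge\lambda^{4\alpha-1}/\log(1/\lambda)^{C}$.
\end{enumerate}
\end{theorem}

Thus, for $d\ge2$, $\alpha\ge1$, $\delta\ne2$ and $\nu\ge\nu_0$,
\[
\lim_{\lambda\to0}\frac{\log\gamma(\lambda)}{\log\lambda}=
\begin{cases}
4\alpha-1&\text{if }\alpha=1\text{ or }\delta<2,\\[2pt]
1+\dfrac{2d(2\alpha-1)}{d-2\alpha}&\text{if }\delta>2\text{ and }1<\alpha<d/2,\\[6pt]
\infty&\text{otherwise.}
\end{cases}
\]

Both upper bounds use a general inequality. Take a finite graph and any set $\cH$ of its vertices, called \emph{heavy}. The other vertices are \emph{light}. For $u,v\in\cH$, possibly equal, let
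\[
\Lambda(u,v)=\sum_\pi(2\lambda)^{|\pi|},\qquad W(u)=\sum_{v\in\cH}\Lambda(u,v),
\]
where $\pi$ ranges over the walks from $u$ to $v$ of length $|\pi|\ge1$ whose interior vertices are light.

\begin{theorem}\label{thm:hubs}
Suppose that the adjacency matrix of the light vertices has norm less than $1/(2\lambda)$. Then, for $u,z\in\cH$,
\[
\cG(u,z)\le\sum_{T}\ \prod_{\{v,v'\}\in E(T)}2\Lambda(v,v')\prod_{v\in T}e^{2W(v)},
\]
where $T$ ranges over the subtrees of the complete graph on $\cH$ that contain $u$ and $z$.
\end{theorem}

For the center of a star with $k$ leaves the bound is $e^{8\lambda^2k}$, which is the correct order in the exponent.

\subsection*{Overview of proofs}

Put $K=\lambda^{-2}\log(1/\lambda)$. A vertex of weight $k$ stores the infection for a time $\exp(c\lambda^2k)$, during which it sends it to graph distance of order $k/K$. Vertices of weight $k$ lie at Euclidean distance about $k^{2\alpha/d}$ from each other. For $\alpha>1$ and $\delta>2$ the two distances are comparable, so these vertices can relay the infection once $k$ exceeds a multiple of
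\[
D=K^{d/(d-2\alpha)}.
\]
The root infects such a vertex with probability of order $\lambda D^{1-2\alpha}$, which gives the lower bound in Theorem~\ref{thm:main}. In the cases of Theorem~\ref{thm:univ}, graph distances are much shorter, and weight about $K$ suffices.

The upper bound in Theorem~\ref{thm:main} is the main work. A vertex of weight somewhat below $D$ infects a region of polynomial size. This region contains hubs of many scales, which reinfect one another, so they cannot be treated one at a time. Theorem~\ref{thm:hubs} reduces the problem to geometry: the infection is trapped if the weights of the hubs in any nearby connected set add up to a small multiple of $K$ per vertex. We then show that to avoid being trapped, the infection must find a sequence of ever heavier vertices, and we bound the probability that such a sequence exists.

\subsection*{Discussion of results}

For $\tau=4$ and $\delta>2$, the exponent is $17$ when $d=4$, $11$ when $d=5$ and $9$ when $d=6$. For the configuration model it is $5$, which is the limit as $d\to\infty$. For fixed $d\ge3$ and $\delta>2$, the exponent is discontinuous in $\tau$: it jumps from $3$ to $1+2d/(d-2)$ as $\tau$ passes $3$. To our knowledge, Theorem~\ref{thm:main} is the first result in which the survival exponent of a scale-free network is shown to depend on the dimension. Theorem~\ref{thm:univ}(i) with $d=1$ and $\delta=\infty$ gives the survival probability in the case $\alpha=1$, $\nu$ large, which is raised at the end of \cite{LMSV}.

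\medskip
\noindent\textbf{Related work.} Gracar and Grauer \cite{GG} obtained the exponents of \cite{MVY,LMSV} for a class of geometric graphs with infinite degree variance. A bipartite spatial model is treated in \cite{FHV}. Barnier, Hoscheit, Salvi and Vergu \cite{BHSV} studied extinction times on scale-free percolation, including its small-world regime with finite variance. Subcritical phases on spatial graphs with unbounded degrees were established by M\'enard and Singh \cite{MS} and, in one dimension, by Jahnel, L\"uchtrath and M\"onch \cite{JLM}. The picture of hubs that cooperate within a range proportional to their degree is described in \cite{MS}.

Several of our tools have earlier sources. The proof of Theorem~\ref{thm:hubs} forbids a vertex to recover before its descendants, a device of Bhamidi, Nam, Nguyen and Sly \cite{BNNS} that is also used in \cite{KSV}. Applied directly, it gives $e^{\lambda k}$ on a star. To obtain $\lambda^2$ we first remove the light vertices, by comparing avoidance probabilities in the spirit of Kuulasmaa \cite{Ku}. Counting points scale by scale along a path is the method of greedy lattice animals \cite{CGGK,Ma}. For the linear growth of distances in such graphs see \cite{Be,Lu}; we prove the quantitative form that we need. The lower bounds use the usual relay between stars \cite{BBCS,CD,MVY} and, for $\delta<2$, the hierarchical construction of Biskup \cite{Bi}.

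\subsection*{Plan of the paper}

Section~\ref{sec:prelim} collects basic estimates. Theorem~\ref{thm:hubs} is proved in Section~\ref{sec:hubs}. The lower bounds on $\gamma(\lambda)$ are in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

From now on $\alpha\ge1$, and outside Section~\ref{sec:hubs} the rate $\lambda$ is small. Constants $c,C>0$ never depend on $\lambda$ and may change from line to line. We set
\[
L=\log(1/\lambda),\qquad K=L/\lambda^2,\qquad s(k)=k^{2\alpha/d},\qquad \kappa=\max(1-2\alpha/d,\,0).
\]
Graph distance is written $\dist$. The \emph{length} of an edge is its Euclidean length, and \emph{dyadic} numbers are the powers $1,2,4,\dots$ of two.

\subsection{Hyperbolic graph model}

For every finite $a\in(1,\delta]$ we have $\varphi(t)\le t^{-a}$. Hence
\begin{equation}\label{eq:int}
\int_{\R^d}\varphi\Big(\frac{|x|^d}{ww'}\Big)dx=c\,ww',\qquad
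\int_{|x|\ge b}\varphi\Big(\frac{|x|^d}{ww'}\Big)dx\le C\frac{(ww')^a}{b^{d(a-1)}}.
\end{equation}
Expected numbers of tuples of distinct vertices are computed from these integrals by the Mecke formula \cite[Theorem 4.4]{LP}. We also use the elementary bound
\begin{equation}\label{eq:vol}
\operatorname{vol}\Big\{(y_1,\dots,y_n)\in(\R^d)^n:\ \sum_i|y_i|\le\ell\Big\}\le(C\ell/n)^{dn}.
\end{equation}
Finally, for every $q$ there is $C$ such that a Poisson variable of mean $m$ exceeds $C(m+L)$ with probability at most $\lambda^q$. If $m\le\lambda^c$, the same holds with the threshold $C$. We call these the \emph{Poisson bounds}.

\subsection{Contact process}

We use the graphical construction, with recovery marks of rate $1$ at vertices and arrows of rate $\lambda$ on oriented edges. An infection path moves forward in time, avoids recovery marks and may follow arrows. A process that stays in a finite set dies out almost surely.

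Fix a walk of length $n$ starting at $z$. By the Mecke formula, the expected number of infection paths that start at $(z,0)$, follow this walk and stop on arrival is
\begin{equation}\label{eq:paths}
\int_{0<t_1<\dots<t_n}\lambda^ne^{-t_n}\,dt_1\cdots dt_n=\lambda^n.
\end{equation}
In the same way, the expected number of infection paths that follow the walk, and begin with an arrow at a time $t$ with $z\in\xi^u_t$, is
\begin{equation}\label{eq:last}
\cG(u,z)\,\lambda^n.
\end{equation}

The next lemma is taken from \cite[Section 2.2]{LMSV}. Part (a) goes back to \cite[Lemma 3.1]{MVY}.

\begin{lemma}\label{lem:star}
There are $\bar c,\bar C>0$ such that the following holds for $\lambda<1/2$.
\begin{enumerate}
\item[(a)] Consider a star with $n\ge1/(\bar c\lambda^2)$ leaves, and call it lit if more than $\bar c\lambda n$ of its vertices are infected. Let $1\le t\le e^{\bar c\lambda^2n}$. If the star is lit at time $0$, it is lit at time $t$ with probability at least $1-e^{-\bar c\lambda^2n}$. If its center is infected at time $0$, it is lit at time $t$ with probability at least $1/4$.
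\item[(b)] On a half-line with at least $\bar CK$ separate leaves attached to each vertex, the process started from the endpoint survives with probability at least $\bar c$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:relay}
Let $c_*=\bar c/12$ and $m\ge K/c_*$. Suppose that a graph has vertices $v_0,v_1,\dots$ with $\deg(v_i)\ge2^im$ and $\dist(v_i,v_{i+1})\le c_*2^im/K$ for all $i$. Then $p(v_0)\ge1/8$.
\end{lemma}

\begin{proof}
Choose a star with center $v_i$ and $n_i=\lceil2^im\rceil$ leaves. Put $\ell_i=\lfloor c_*2^im/K\rfloor\ge2^i$ and $T_i=e^{\bar c\lambda^2n_i}\ge\lambda^{-12\ell_i}$. Once star $i$ is lit, it contains an infected vertex throughout the next $T_i$ units of time, except with probability $1/T_i$. Whenever it contains one, star $i+1$ is lit $\ell_i+2$ units of time later with probability at least $(c\lambda)^{\ell_i+1}/4\ge T_i^{-1/4}$. There is time for at least $T_i^{1/2}$ successive attempts. So star $i+1$ fails to become lit with probability at most $1/T_i+\exp(-T_i^{1/4})$. These errors sum to less than $1/2$, and star $0$ is lit at time $1$ with probability at least $1/4$. The strong Markov property gives the claim.
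\end{proof}

\section{Proof of Theorem~\ref{thm:hubs}}\label{sec:hubs}

In this section $x,y$ denote light vertices and $v,v'$ heavy ones. Let $g(x,v)$ be $3/2$ times the sum of $(2\lambda)^{|\pi|}$ over the walks from $x$ to $v$ that are light except for their last vertex. This is finite by assumption, and
\begin{equation}\label{eq:g}
g(x,v)=3\lambda\one\{x\sim v\}+2\lambda\sum_{y\sim x}g(y,v).
\end{equation}
Put $M(v,v')=\lambda\sum_{x\sim v}g(x,v')$. Then
\begin{equation}\label{eq:M}
\lambda\one\{v\sim v'\}+2M(v,v')\le2\Lambda(v,v').
\end{equation}

We define an auxiliary process consisting of a set $S_t\subseteq\cH$ of infected vertices and finitely many \emph{messengers}. An infected vertex $v$ recovers at rate $1$, infects each heavy neighbor at rate $\lambda$, and emits a messenger addressed to $v'$ at rate $M(v,v')$, for each $v'\in\cH$. A messenger dies at rate $1/2$. While it is alive it fires at rate $1$, and each firing infects its addressee.

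\begin{lemma}\label{lem:mess}
If $S_0=\{u\}$ and there are initially no messengers, then $\P(z\in\xi^u_t)\le\P(z\in S_t)$.
\end{lemma}

\begin{proof}
Let $S\subseteq\cH$ and let $X$ be a set of light vertices. Start the auxiliary process from $S$ with, independently for each $v$, a Poisson number of messengers addressed to $v$, of mean $\sum_{x\in X}g(x,v)$. Let $F_t(S\cup X)$ be the probability that $z\notin S_t$.

Construct the process graphically. Each potential emission carries its own lifetime and firing times, and takes effect if the emitter is infected. Let $\cD_r$ be the set of heavy vertices whose infection at time $r$ would lead to $z\in S_t$. Given $(\cD_r)_{r\le t}$, let $\psi_v$ be the probability that an initial messenger addressed to $v$ fires at a time $r\le t$ with $v\in\cD_r$. A messenger dies without firing with probability $1/3$, so $\psi_v\le2/3$.

With $n_v$ initial messengers addressed to $v$, the probability that $z\notin S_t$ is
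\[
\E\Big[\one\{S\cap\cD_0=\varnothing\}\prod_v(1-\psi_v)^{n_v}\Big].
\]
Averaging over the $n_v$ gives $F_t(S\cup X)=\E[\Phi]$, where
\[
\Phi=\one\{S\cap\cD_0=\varnothing\}\exp\Big(-\sum_{x\in X}a_x\Big),\qquad a_x=\sum_vg(x,v)\psi_v.
\]
Now average the backward equation of the auxiliary process over the $n_v$. This is legitimate because its rates are linear in the $n_v$. Deaths, firings and emissions give, in this order, the three sums in
\[
\partial_tF_t=J+\E\Big[\Phi\Big(\frac12\sum_{x\in X}a_x-\sum_{x\in X}\sum_{v\in\cD_0}g(x,v)(1-\psi_v)-\lambda\sum_{v\in S}\sum_{x\sim v}a_x\Big)\Big].
\]
Here $J$ collects the recoveries of heavy vertices and the direct infections between them.

Let $\mathcal L$ be the generator of the contact process. Since $e^a-1\ge a$ and $e^{-a}-1\ge-a$, we have, with the same $J$,
\[
\mathcal LF_t\ge J+\E\Big[\Phi\Big(\sum_{x\in X}\Big(a_x-\lambda\sum_{y\sim x}a_y\Big)-\lambda\sum_{x\in X}\sum_{v\in\cD_0}\one\{x\sim v\}-\lambda\sum_{v\in S}\sum_{x\sim v}a_x\Big)\Big].
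\]
By \eqref{eq:g}, $\lambda\sum_{y\sim x}a_y\le a_x/2$ and $g(x,v)(1-\psi_v)\ge\lambda\one\{x\sim v\}$. Hence $\mathcal LF_t\ge\partial_tF_t$, so $r\mapsto\E F_{t-r}(\xi^u_r)$ is nondecreasing. Comparing $r=0$ with $r=t$ gives $\P(z\notin S_t)\le\P(z\notin\xi^u_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Modify the auxiliary process as follows. Each messenger is a child of its emitter, and each newly infected vertex is a child of the vertex or messenger that infected it. A vertex or messenger may recover or die only when it has no children. Run with the same clocks, the modified process contains the original one.

A nonempty state consists of a tree $T$ on heavy vertices, rooted at $u$, with each edge marked as direct or relayed, and of the numbers $n_{vv'}$ of childless messengers from $v\in T$ to $v'\in\cH$. Give this state the mass
\[
\lambda^{\#\{\text{direct edges}\}}\prod_{(v,v')\text{ relayed}}2M(v,v')\prod_{v\in T,\ v'\in\cH}\frac{(2M(v,v'))^{n_{vv'}}}{n_{vv'}!}.
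\]
Give the empty state mass $1$, and let it jump to the initial state at rate $1$.

These masses satisfy detailed balance. A direct infection has rate $\lambda$, multiplies the mass by $\lambda$, and is undone at rate $1$. An emission has rate $M(v,v')$, multiplies the mass by $2M(v,v')/(n_{vv'}+1)$, and is undone at rate $(n_{vv'}+1)/2$. A relayed infection has rate $n_{vv'}$, multiplies the mass by $n_{vv'}$, and is undone at rate $1$.

The chain does not explode and the total mass is finite, so it is positive recurrent. The expected time it spends in a state between two visits to the empty state is therefore the mass of that state. By Lemma~\ref{lem:mess}, $\cG(u,z)$ is at most the total mass of the states with $z\in T$. Summing over the marks and the $n_{vv'}$, and using \eqref{eq:M}, gives the theorem.
\end{proof}

\section{Survival probability: lower bounds}\label{sec:lower}

\subsection{Case $\alpha=1$}

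Let $k=C_1K$ with $C_1$ large, and let $b=c_1k^{2/d}$ with $c_1=c_1(d)$ small. For $i\ge0$ and $j\in\Z$, the \emph{tile} $(i,j)$ is the set
\[
Q_{i,j}\times\big[k2^{id/2},k2^{(i+1)d/2}\big),\qquad Q_{i,j}=b2^i\big([j,j+1)\times[0,1)^{d-1}\big).
\]
Every tile contains on average $c(d)\nu$ Poisson vertices. Two tiles \emph{touch} if the corresponding planar rectangles $[j2^i,(j+1)2^i]\times[i,i+1]$ intersect. A tile touches at most eight others. By the choice of $c_1$, vertices in touching tiles are always adjacent.

Fix disjoint intervals $I_i\subseteq[1,2]$ with $\mu(I_i)=c2^{-id/2}$. In each nonempty tile, select the Poisson vertex closest to the origin. Call the tile \emph{open} if $Q_{i,j}\times I_i$ has at least $\bar CK$ Poisson vertices within distance $(k2^{id/2})^{1/d}$ of the selected one. These vertices are its neighbors, and their mean number is at least $c\nu k$. Tiles are thus open independently, with probability as close to $1$ as we wish if $\nu\ge\nu_0$, $C_1$ is large and $\lambda$ is small.

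With probability at least $c/k$, the tile $(0,0)$ is open and its selected vertex lies within $k^{1/d}$ of the root. Condition on this event. If the open cluster of $(0,0)$ is finite, its outer boundary contains a chain of touching closed tiles from some $(i,0)$, $i\ge1$, to level $0$. Such a chain has at least $i+1$ tiles, and there are at most $8^i$ choices for the first $i+1$. So the cluster is infinite with probability at least $1/2$.

In that case the root is adjacent to the endpoint of a half-line as in Lemma~\ref{lem:star}(b), and infects it with probability at least $\lambda/(1+\lambda)$. Hence $\gamma(\lambda)\ge c\lambda/K$, which is the lower bound in Theorem~\ref{thm:univ}(i).

\subsection{Cases $1<\alpha<d/2$ and $\delta<2$}

Write $B(r)$ for the Euclidean ball of radius $r$ about the origin.

\begin{lemma}\label{lem:backbone}
Let $d\ge2$ and $\nu\ge\nu_0$. The graph on the Poisson vertices of weight at most $2$ contains a set of vertices, the backbone, such that for large $r$ the following hold with probability at least $1-1/r$.
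\begin{enumerate}
\item[(a)] Every point of $B(3r)$ is within distance $\log^2r$ of the backbone.
\item[(b)] Backbone vertices in $B(2r)$ at distance $y$ are joined by a path of at most $C(y+\log^2r)$ edges.
\item[(c)] If $\delta<2$, backbone vertices in $B(r)$ are joined by a path of at most $\log^Cr$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a bond of $\frac12\Z^d$ open if there is a vertex of weight at most $2$ within $1/10$ of its midpoint, and choose one such vertex. Vertices chosen for incident bonds are adjacent. This is Bernoulli percolation with parameter close to $1$. The backbone consists of the vertices chosen for the bonds of the infinite cluster.

A ball of radius $n$ misses the infinite cluster with probability at most $Ce^{-cn}$, by planar duality in a coordinate plane. This gives (a). By \cite[Theorem 1.1]{AP}, the probability that two sites at distance $y$ are connected, but not by a path of at most $Cy$ bonds, is at most $Ce^{-cy}$. This gives (b) for $y\ge\log^2r$. Closer pairs are joined through a third backbone vertex, supplied by (a).

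For (c), fix $a\in(\delta/2,1)$ and condition on the positions and weights. Consider two backbone vertices in $B(2r)$ at distance $y\ge\log^{C_1}r$. By (a), the balls of radius $y^a$ about them each contain at least $c(y^a/\log^2r)^d$ backbone vertices. There is no edge between these two sets with probability at most $\exp(-cy^{(2a-\delta)d}/\log^{4d}r)$. For large $C_1$ this allows a union bound over all pairs. Any such gap of length $y$ can then be replaced by one edge and two gaps of length at most $y^a$. Starting in $B(r)$, after $O(\log\log r)$ rounds we have at most $\log^Cr$ gaps, all in $B(2r)$ and shorter than $\log^{C_1}r$. We close them using (b).
\end{proof}

Let $k\ge K$. With probability at least $ck^{1-2\alpha}$ there is a Poisson vertex $v_0$ in $B(k^{1/d})$ with weight in $[k,2k)$. It is adjacent to the root. Condition on this event, and put $r_i=C_1(i+1)s(2^ik)$. If $C_1$ is large, then with probability at least $1/2$ the following hold for every $i\ge0$:
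\begin{itemize}
\item $B(r_i)$ contains a vertex $v_i$ with weight in $[2^ik,2^{i+1}k)$;
\item at least $c2^ik$ vertices of weight at most $2$ lie within $(2^ik)^{1/d}$ of $v_i$;
\item the conclusions of Lemma~\ref{lem:backbone} hold for $r=r_i$.
\end{itemize}
Indeed, the failure probabilities are at most $e^{-cC_1(i+1)}$, $e^{-c2^ik}$ and $1/r_i$.

Each $v_i$ then has degree at least $c2^ik$ and is adjacent to the backbone. If $\alpha<d/2$, we get
\[
\dist(v_i,v_{i+1})\le Cr_{i+1}\le C2^ik^{1-\kappa},
\]
so Lemma~\ref{lem:relay} applies with $k=C_2K^{1/\kappa}$ and $C_2$ large. If $\delta<2$, we get $\dist(v_i,v_{i+1})\le C(i+\log k)^C$, so it applies with $k=KL^{C_2}$. In both cases $\gamma(\lambda)\ge c\lambda k^{1-2\alpha}$. This proves the lower bound in Theorem~\ref{thm:main}, and Theorem~\ref{thm:univ}(ii).

\section{Survival probability: upper bounds}\label{sec:upper}

In this section $\nu>0$ is arbitrary. Fix $0<\eta<1/(2\alpha+1)$. If $\alpha>1$, we also require $(2-\eta)\alpha\ge2+\eta$. A vertex is \emph{light} if its weight is at most
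\[
H=\lambda^{-2+\eta},
\]
and \emph{heavy} otherwise. Fix a large $Q$, so that $\lambda^Q$ is negligible compared with the bound being proved. An event is \emph{typical} if it fails with probability $O(\lambda^Q)$. Put $n_0=\lceil3(Q+4)/\eta\rceil$ and $\B=B(\lambda^{-Q'})$, where $Q'$ is large in terms of $Q$ and $\eta$. Constants may depend on these choices. In each argument, $\Omega$ denotes the intersection of the typical events introduced so far.

\subsection{Light vertices and the first heavy vertex}

The following properties are typical.
\begin{enumerate}
\item[(T1)] $\B$ contains at most $\lambda^{-C}$ vertices, all of weight at most $\lambda^{-C}$.
\item[(T2)] For all $k\ge1$, each vertex $v$ in $\B$ has at most $C(w_vk^{1-2\alpha}+L)$ neighbors of weight at least $k$.
\item[(T3)] Every path from $o$ with at most $2n_0$ edges and all weights at most $K$ stays in $\B$.
\end{enumerate}
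Markov's inequality gives (T1). For (T2), use \eqref{eq:int} and the Poisson bounds for dyadic $k\le\lambda^{-C}$. A path violating (T3) has an edge longer than $\lambda^{-Q'}/(2n_0)$. By \eqref{eq:int}, the expected number of such self-avoiding paths is $O(\lambda^Q)$ when $Q'$ is large.

Let $f(v)=w_v+\sqrt H$. Summing (T2) over dyadic $k\le H$ shows that, for every $v$ in $\B$,
\[
\sum_{y\sim v,\ y\text{ light}}f(y)\le CL(w_v+H)+CL\sqrt H\,w_v\le CL\sqrt H\,f(v).
\]
A \emph{light walk from $v$} is a walk whose vertices after the first are light and in $\B$. Since $\lambda\sqrt H=\lambda^{\eta/2}$, iteration gives
\begin{equation}\label{eq:light}
\sum_{\substack{\pi\text{ light walk from }v\\|\pi|=n}}(2\lambda)^nf(\text{end of }\pi)\le\lambda^{\eta n/3}f(v).
\end{equation}
In particular, by the Schur test, the adjacency matrix $\mathsf A$ of any set of light vertices in $\B$ satisfies
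\begin{equation}\label{eq:norm}
2\lambda\|\mathsf A\|\le\lambda^{\eta/3}\le1/2.
\end{equation}

For a heavy vertex $u$, let $m(u)$ be the sum of $(2\lambda)^{|\pi|}$ over the self-avoiding paths from $o$ to $u$ with at most $n_0$ edges whose other vertices are light and in $\B$. If $o$ is heavy, this means $m(o)=1$ and $m(u)=0$ for $u\ne o$.

\begin{lemma}\label{lem:first}
On $\Omega$ we have $p(o)\le\lambda^Q+\sum_um(u)p(u)$. Moreover, for $k\ge H$,
\begin{equation}\label{eq:first}
\E\sum_um(u)\one\{w_u>k\}\le C\lambda k^{1-2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim we may assume that $o$ is light. By (T3), \eqref{eq:paths} and \eqref{eq:light}, the probability that some infection path from $(o,0)$ begins with $n_0$ steps to light vertices is at most $\lambda^Q$. If there is no such path, then survival requires an infection path that reaches its first heavy vertex $u$ within $n_0$ steps, such that the process restarted at the arrival point survives. By \eqref{eq:paths}, a given walk of length $n$ contributes at most $\lambda^np(u)$. Now erase loops. By \eqref{eq:norm}, the sum of $\lambda^{|\pi|}$ over the closed light walks at a light vertex is at most $2$. So the walks ending at $u$ contribute at most $m(u)p(u)$.

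For \eqref{eq:first}, the root itself contributes $k^{-2\alpha}\le\lambda k^{1-2\alpha}$. Since $\int_1^Hw^2\mu(dw)\le CL$, paths of length $n\ge1$ contribute at most $C\lambda(C\lambda L)^{n-1}k^{1-2\alpha}$, by \eqref{eq:int}.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:univ}}

Let $c_1$ be small. By Lemma~\ref{lem:first}, the vertices with $w_u>c_1K$ contribute $O(\lambda K^{1-2\alpha})$ to $\gamma(\lambda)$, which is the claimed order.

Work on $\Omega$, and let $u$ satisfy $m(u)>0$ and $H<w_u\le c_1K$. Apply Theorem~\ref{thm:hubs} to the graph formed by $u$ and the light vertices of $\B$. By \eqref{eq:norm} and (T2), $W(u)\le8\lambda^2\deg(u)\le Cc_1L$. So in this graph $\cG(u,u)\le\lambda^{-\eta}$ if $c_1$ is small.

To survive in $\mathbf G$, the infection must leave $u$ along a path that, without returning to $u$, makes $n_0$ light steps or reaches another heavy vertex. By (T3), \eqref{eq:last} and \eqref{eq:light},
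\[
p(u)\le\lambda^Q+\lambda^{-\eta}Y(u),
\]
where $Y(u)$ is the sum of $\lambda^{|\pi|}$ over the light walks from $u$ extended by one step to a heavy vertex other than $u$.

The bound \eqref{eq:light} for $v=u$ does not involve this last vertex, which we integrate out by the Mecke formula. A vertex $y$ has on average $Cw_yH^{1-2\alpha}$ heavy neighbors. So $Y(u)$ may be replaced, in expectation, by $C\lambda H^{1-2\alpha}f(u)\le CL\lambda^{1-\eta}$. By \eqref{eq:first}, the vertices under consideration contribute at most
\[
O(\lambda^Q)+C\lambda H^{1-2\alpha}L\lambda^{1-2\eta}=o(\lambda K^{1-2\alpha}),
\]
because $\eta<1/(2\alpha+1)$. This completes the proof of Theorem~\ref{thm:univ}. \qed

\subsection{Regime $\alpha>1$, $\delta>2$: the weight of connected sets}

For the rest of the section, $\alpha>1$ and $\delta>2$. Fix $\sigma>0$ with $2+\sigma<\min(\delta,2\alpha)$. By \eqref{eq:int} with $a=2+\sigma$ and with $a=2$, the mean number of edges of length at least $b$ is at most
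\begin{equation}\label{eq:long}
Cb^{-d(1+\sigma)}\ \text{ per unit volume},\qquad Cw^2b^{-d}\ \text{ at a vertex of weight }w.
\end{equation}
Let $G^k$ be the subgraph induced by the vertices in $\B$ of weight at most $k$. We write $f\preceq g$ if $f\le L^Cg$. The following properties are typical.
\begin{enumerate}
\item[(T4)] All vertices within graph distance $2\lambda^{-Q}$ of $o$ lie in $\B$.
\item[(T5)] Each light vertex in $\B$ has at most $C$ heavy neighbors.
\item[(T6)] For all $k\ge1$, each ball of radius $s(k)$ contains at most $CL$ vertices in $\B$ of weight at least $k$.
\item[(T7)] For all $k\ge1$, each $v$ in $\B$ has at most $C(w_vk^{-\alpha}+L)$ edges longer than $(w_vk^\alpha)^{1/d}$.
\end{enumerate}
For (T4), let $r=\lambda^{-Q'}$. By \eqref{eq:long}, typically no edge longer than $r^{1/(1+\sigma/2)}$ has an endpoint in $\B$. For large $Q'$, a path from $o$ with $2\lambda^{-Q}$ shorter edges cannot leave $\B$. The other three properties follow from the Poisson bounds; the mean in (T5) is at most $CH^{2-2\alpha}$.

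\begin{lemma}\label{lem:linear}
Typically, for all $b\ge1$, every self-avoiding path in $\B$ with $n$ edges, each of length at most $b$, has total Euclidean length at most $C(n+bL)$.
\end{lemma}

\begin{proof}
Let $y$ be dyadic. Consider sequences of $j$ vertex-disjoint oriented edges in $\B$, of length at least $y$ and avoiding $o$, such that the polygonal line through their starting points has length at most $c_1jy^{1+\sigma}$. By \eqref{eq:vol} and \eqref{eq:long}, their expected number is at most $\lambda^{-C}2^{-j}$ if $c_1$ is small. There are $O(L)$ relevant values of $y$. So typically
\begin{equation}\label{eq:pack}
\text{all such sequences have }j\le CL.
\end{equation}
A self-avoiding path of Euclidean length $\ell$ then has at most $C(\ell y^{-1-\sigma}+L)$ edges of length at least $y$: discard those at $o$ and keep every second one of the rest. Summing over dyadic $y\in[y_0,b]$ gives
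\[
\ell\le y_0n+Cy_0^{-\sigma}\ell+CbL.
\]
It remains to take $y_0$ to be a large dyadic constant.
\end{proof}

\begin{lemma}\label{lem:cover}
Typically, the following holds for all $k\ge H$ and $b\ge k^{(1+\alpha)/d}$. The vertices that can be reached in at most $b$ steps in $G^k$, starting from any given Euclidean ball of radius $b$, are covered by $\preceq1$ Euclidean balls of radius $b$.
\end{lemma}

\begin{proof}
By rounding up, it suffices to treat $O(L^2)$ dyadic pairs $(k,b)$. Call an edge of $G^k$ \emph{long} if its length is at least $b$. By Lemma~\ref{lem:linear}, a self-avoiding path of at most $b$ edges, none of them long, has Euclidean length at most $\rho=CbL$.

Since $k^2b^{-d}\le H^{1-\alpha}$, \eqref{eq:long} and the Poisson bounds show that typically each vertex has at most $C$ long edges. Since $\rho=o(b^{1+\sigma})$, \eqref{eq:pack} shows that at most $CL$ vertex-disjoint long edges start in any ball of radius $2\rho$. Hence at most $CL$ long edges in total start in such a ball.

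Now list the long edges of a self-avoiding path in $G^k$ that has at most $b$ edges and avoids $o$. Each of them after the first starts either at the end of the previous one, or at a new vertex within distance $\rho$ of that end. By \eqref{eq:long}, the expected number of such lists with $j$ entries is at most
\[
\lambda^{-C}\big(Ck^2b^{-d}+C\rho^db^{-d(1+\sigma)}\big)^{j-1}\le\lambda^{-C+c(j-1)}.
\]
A self-avoiding path visits $o$ at most once. So there is a constant $j_0$ such that, typically, every self-avoiding path of at most $b$ edges has at most $j_0$ long ones. By induction on the number of long edges used, the reachable vertices are covered by $(CL)^{j_0+1}$ balls of radius $2\rho$. Each of these is covered by $CL^d$ balls of radius $b$.
\end{proof}

For a vertex set $A$, let $N_k(A)$ be the number of its vertices of weight greater than $k$, and let $w_k(A)$ be their total weight. We write $w(A)=w_H(A)$ for the total weight of its heavy vertices.

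\begin{proposition}\label{prop:animals}
For every small $\varepsilon>0$, typically, all connected sets $A$ in $\B$ and all $H\le k\le\lambda^{-Q}$ satisfy
\begin{align}
N_k(A)&\le\lambda^{-\varepsilon}\big(1+|A|/s(k)+w(A)k^{-\alpha}\big),\label{eq:count}\\
w(A)&\le2w_k(A)+\lambda^{-2\varepsilon}\big(k+|A|k^\kappa\big).\label{eq:weight}
\end{align}
\end{proposition}

\begin{proof}
Let $k_j=H\lambda^{-j\varepsilon'}$ with $\varepsilon'=\varepsilon/(4\alpha)$. By (T1), only boundedly many $j$ are relevant. For small $\varepsilon$ we have $s(k_j)\ge k_{j+1}^{(1+\alpha)/d}$. Fix $j$, write $s=s(k_j)$, and delete from $A$ the vertices of weight greater than $k_{j+1}$.

A remaining component with $n>s$ vertices is covered by $Cn/s$ walks of at most $s$ steps, obtained by cutting a tour of a spanning tree. A smaller component is either all of $A$, or contains a neighbor of a deleted vertex $v$. By (T7), the neighbors of $v$ are covered by $\preceq1+w_vk_j^{-\alpha}$ balls of radius $s$; here we use that a ball of radius $(w_vk_j^\alpha)^{1/d}$ is covered by $C(1+w_vk_j^{-\alpha})$ such balls. Lemma~\ref{lem:cover} for $G^{k_{j+1}}$ with $b=s$, followed by (T6), now gives
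\[
N_{k_j}(A)\preceq1+|A|/s(k_j)+w(A)k_j^{-\alpha}+N_{k_{j+1}}(A).
\]
Downward induction on $j$ removes the last term. Passing from $k_j$ to any $k\in[k_j,k_{j+1})$ costs a factor of at most $\lambda^{-2\alpha\varepsilon'}$. This proves \eqref{eq:count}.

Apply \eqref{eq:count} at the values $y=2^iH\le k$, multiply by $2y$, and sum. We get
\[
w(A)-w_k(A)\le CL\lambda^{-\varepsilon}\big(k+|A|k^\kappa+w(A)H^{1-\alpha}\big).
\]
For small $\varepsilon$ the last term on the right is at most $w(A)/2$, and \eqref{eq:weight} follows.
\end{proof}

\subsection{Trapped vertices}

The parameter $\varepsilon$ will be chosen last, small in terms of all the other exponents. Let $c_0$ be a small constant. A heavy vertex $u$ with $m(u)>0$ is \emph{trapped} if there is an integer $R\in[\lambda^{-2\varepsilon},\lambda^{-Q}]$ such that every connected set $A\ni u$ contained in the graph ball of radius $R$ about $u$ satisfies
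\begin{equation}\label{eq:trap}
w(A)\le c_0K(|A|+R).
\end{equation}
By (T4), this ball lies in $\B$ on $\Omega$.

\begin{proposition}\label{prop:trap}
If $c_0$ is small enough, then on $\Omega$ every trapped vertex $u$ has $p(u)\le\lambda^Q$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:hubs} to the graph induced by the ball of radius $R$. Let $N\le\lambda^{-C}$ be its number of vertices. For heavy $v\ne v'$, let $\ell(v,v')$ be the least length of a walk between them with light interior. By \eqref{eq:light}, $\Lambda(v,v')\le\lambda^{\eta\ell(v,v')/3-C}$. So there is a constant $r_0$ such that
\[
2\Lambda(v,v')\le\lambda^{\eta\ell(v,v')/5}/N\qquad\text{if }\ell(v,v')>r_0.
\]
Call such pairs \emph{far}, and call all other pairs, including those with $v=v'$, \emph{near}. Put $q(v,v')=2\Lambda(v,v')$ for near pairs, $q(v,v')=1/N$ for far pairs, and $q(v)=\sum_{v'}q(v,v')$. Then $q(v)\ge2W(v)$. For a tree $T$, let $\ell(T)$ be the sum of $\ell$ over its far edges.

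Consider a branching process in which an individual of type $v$ has an independent Poisson number, of mean $q(v,v')$, of children of type $v'$. The family tree of $u$ equals $T$ with probability $\prod_{e\in E(T)}q(e)\prod_{v\in T}e^{-q(v)}$. These probabilities sum to at most $1$. Theorem~\ref{thm:hubs} therefore gives
\begin{equation}\label{eq:max}
\cG(u,z)\le\max_{T\ni u,z}\ \lambda^{\eta\ell(T)/5}\exp\Big(2\sum_{v\in T}q(v)\Big).
\end{equation}

Fix $T$ with $\ell(T)<\infty$. Let $U$ be the set of heavy vertices that are near a vertex of $T$; it contains the vertices of $T$. For light $x$, let $h(x)$ be the number of neighbors of $x$ in $U$. By (T5) and (T2),
\[
\|h\|_2^2\le C\sum_{v\in U}\deg(v)\le Cw(U).
\]
By (T2), each vertex has at most $CL$ neighbors of larger weight, so $U$ spans at most $CL|U|$ edges. Using \eqref{eq:norm}, we obtain
\[
\sum_{v,v'\in U}\Lambda(v,v')\le C\lambda L|U|+4\lambda^2\langle h,(I-2\lambda\mathsf A)^{-1}h\rangle\le|U|+C\lambda^2w(U).
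\]
It follows that $\sum_{v\in T}q(v)\le C(|U|+\lambda^2w(U))$.

Extend $T$ to a tree on $U$ by adding near pairs, and replace each edge by a shortest walk with light interior. This gives a connected set $A\ni u,z$ whose set of heavy vertices is $U$, with $|A|\le\ell(T)+r_0|U|$. Apply \eqref{eq:count} with $k=H$, and use \eqref{eq:trap}, $KH^{-\alpha}\le L\lambda^\eta$ and $R\ge\lambda^{-2\varepsilon}$. This shows that $|U|=o(|A|+R)$, uniformly in $T$. The logarithm of the term in \eqref{eq:max} is thus at most
\[
-\frac\eta5L|A|+(Cc_0+o(1))L(|A|+R)\le\frac\eta{20}L(R-3|A|),
\]
if $c_0$ is small. Hence $\cG(u,z)\le\lambda^{\eta(3\dist(u,z)-R)/20}$.

To survive, the infection must reach distance $R$ from $u$. Let $z$ be the last heavy vertex before the final step of an infection path that does so. The rest of the path has light interior and at least $R-\dist(u,z)$ steps. By \eqref{eq:last} and \eqref{eq:light},
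\[
p(u)\le\lambda^{-C}\sum_z\cG(u,z)\,\lambda^{\eta(R-\dist(u,z))/3}\le\lambda^{\eta R/10-C}\le\lambda^Q.\qedhere
\]
\end{proof}

For $H\le k\le k'$, define
\[
\Sigma(k,k')=\E\Big[\one_\Omega\sum_um(u)\one\{k<w_u\le k',\ u\text{ is not trapped}\}\Big].
\]
Lemma~\ref{lem:first} and Proposition~\ref{prop:trap} show that, for every $k\ge H$,
\begin{equation}\label{eq:reduce}
\gamma(\lambda)\le O(\lambda^Q)+C\lambda k^{1-2\alpha}+\Sigma(H,k).
\end{equation}

\subsection{Vertices well below the critical weight}

\begin{proposition}\label{prop:low}
Let $2<\zeta<Q$ with $\zeta\kappa<2$, and put $D_1=\lambda^{-\zeta}$. If $\varepsilon$ is small enough, then for $H\le D_2\le D_1$,
\[
\Sigma(H,D_2)\le C\lambda D_1^{1-2\alpha}\Big(\frac{D_2}{D_1}+LH^{(1-\alpha)/2}\Big).
\]
\end{proposition}

\begin{proof}
Let $u$ be heavy with $m(u)>0$. For $k\in[w_u,D_1]$, let $B_k$ be the graph ball about $u$ in $G^k$ of radius
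\[
R_k=\lceil\lambda^{-3\varepsilon}(1+k/K)\rceil.
\]
Since $\zeta\kappa<2$, \eqref{eq:weight} shows that on $\Omega$ the connected subsets of $B_k$ satisfy \eqref{eq:trap} with $R=R_k$. If $B_k$ has no neighbor in $\B$ of weight greater than $k$, then it is also the ball of radius $R_k$ in $\mathbf G$, and $u$ is trapped.

Condition on $G^k$. This determines $m(u)$ and $B_k$, while the vertices of weight greater than $k$ remain a Poisson process with independent edges. Suppose that $G^k$ has the properties in (T6) and Lemma~\ref{lem:cover}; otherwise $\Omega$ fails. Put $b=R_k+k^{(1+\alpha)/d}$, and note that $b\le Cs(k)$. The set $B_k$ is covered by $\preceq1$ balls of radius $b$. By (T6),
\[
\sum_{v\in B_k}w_v^2\preceq\sum_{y\le k\text{ dyadic}}y^2(k/y)^{2\alpha}\le Ck^{2\alpha}.
\]
Let $k'\ge k$. A neighbor of $B_k$ of weight $w>k'$ either lies within $(wk^\alpha)^{1/d}$ of one of the covering balls, or is joined to $B_k$ by an edge longer than this. The mean number of the first kind is $\preceq b^dk'^{-2\alpha}+k^\alpha k'^{1-2\alpha}$. By \eqref{eq:int} with $a=2$, the mean number of the second kind is at most $Ck^{-\alpha}k'^{1-2\alpha}\sum_{v\in B_k}w_v^2$. So the conditional probability that $B_k$ has a neighbor of weight greater than $k'$ is
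\begin{align}
&\preceq\lambda^{-3d\varepsilon}(k/K)^dk'^{-2\alpha}+k^\alpha k'^{1-2\alpha}\notag\\
&\le\lambda^{d(2-\zeta\kappa-3\varepsilon)}(k/k')^{2\alpha}+H^{1-\alpha}(k/k')^{2\alpha-1}.\label{eq:kernel}
\end{align}

Let $k_j=D_1\lambda^{\varepsilon(J-j)}$ for $0\le j\le J+1$, where the bounded integer $J$ is chosen so that $H\le k_0<H\lambda^{-\varepsilon}$. For $j$ with $k_j\ge w_u$, let $E_j$ be the event that $\Omega$ holds and that, for every $i\in[j,J]$, the set $B_{k_i}$ has a neighbor in $\B$ of weight greater than $k_i$. Put
\[
\Psi(t)=t^{2\alpha}+H^{(1-\alpha)/2}t^{2\alpha-1},
\]
and note that $\Psi(t)\Psi(t')\le3\Psi(tt')$ for $t,t'\le1$. We claim that
\begin{equation}\label{eq:induct}
\P(E_j\mid G^{k_j})\le\Psi(k_j/k_{J+1}).
\end{equation}

This is trivial for $j=J+1$, and we argue by downward induction. On $E_j$, the set $B_{k_j}$ has a neighbor in $\B$ with weight in $(k_i,k_{i+1}]$ for some $i\in[j,J-1]$, or with weight greater than $k_i$ for $i=J$. By \eqref{eq:kernel}, if $\varepsilon$ is small, the $i$-th alternative has conditional probability $o(1)\Psi(k_j/k_{i+1})$. For $i<J$ it is determined by $G^{k_{i+1}}$. Since $E_j\subseteq E_{i+1}$,
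\[
\P(E_j\mid G^{k_j})\le o(1)\sum_{i=j}^J\Psi(k_j/k_{i+1})\Psi(k_{i+1}/k_{J+1}),
\]
which proves \eqref{eq:induct}.

Take the least $j$ with $k_j\ge w_u$. Then $k_j/k_{J+1}\le w_u/D_1$, and $E_j$ occurs if $\Omega$ holds and $u$ is not trapped. Hence
\[
\Sigma(H,D_2)\le\E\sum_um(u)\one\{w_u\le D_2\}\Psi(w_u/D_1).
\]
Splitting into dyadic ranges of $w_u$ and using \eqref{eq:first} finishes the proof.
\end{proof}

If $\alpha\ge d/2$, then $\kappa=0$, so $\zeta$ and $Q$ may be arbitrarily large. Taking $k=D_2=D_1$ in \eqref{eq:reduce} proves the second assertion of Theorem~\ref{thm:main}.

\subsection{Vertices close to the critical weight}

Assume now that $1<\alpha<d/2$. Put $D=K^{1/\kappa}$ and $S=s(D)=D/K$. For a small $\theta>0$, let
\[
D_1=\lambda^{-2/\kappa+\theta},\qquad D_2=\lambda^{2\alpha\theta}D_1,\qquad D_3=\lambda^\theta D_2.
\]
If $\theta$ is small, Proposition~\ref{prop:low} gives $\Sigma(H,D_2)=o(\lambda D^{1-2\alpha})$. In view of \eqref{eq:reduce} with $k=D$, the next proposition completes the proof of Theorem~\ref{thm:main}.

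\begin{proposition}\label{prop:top}
If $\theta$ is small enough, and $\varepsilon$ is small in terms of $\theta$, then $\Sigma(D_2,D)\le C\lambda D^{1-2\alpha}$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing long edges.} Fix $a<1$ with $a(1+\sigma)>1$ and $a\alpha>1$, and let $b=S^a$. Then
\[
(SL)^db^{-d(1+\sigma)}+D^2b^{-d}\le\lambda^{c_1},
\]
with $c_1>0$ independent of $\theta$. For small $\theta$ we also have $bL=o(D_3/K)$.

Call $u$ \emph{exposed} if an edge of length at least $b$ has an endpoint within Euclidean distance $SL$ of $u$. Repeat the computation of \eqref{eq:first} for exposed $u$ with $D_2<w_u\le D$. There are three cases. If the long edge has no endpoint on the path from $o$ to $u$, then \eqref{eq:long} gives an extra factor $C(SL)^db^{-d(1+\sigma)}$. If it has one endpoint on the path, the extra factor is $CD^2b^{-d}$. If it has two, then some edge of the path has length at least $b/n_0$, and \eqref{eq:int} again gives an extra factor $CD^2b^{-d}$. So exposed vertices contribute at most $C\lambda^{1+c_1}D_2^{1-2\alpha}$, which is $o(\lambda D^{1-2\alpha})$ for small $\theta$.

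Suppose that $\Omega$ holds, $m(u)>0$ and $u$ is not exposed. By Lemma~\ref{lem:linear}, a path from $u$ with at most $S+1$ edges cannot reach Euclidean distance $SL$. So all edges in the graph ball of radius $S+1$ about $u$ are shorter than $b$. Within this ball,
\begin{equation}\label{eq:euclid}
\text{the ends of a path with $n$ edges are at Euclidean distance at most }C(n+bL).
\end{equation}

\emph{Step 2: a sufficient condition for trapping.} Write $t=D/w_u$. By \eqref{eq:first}, we may assume that $t$ exceeds a large constant $t_0$. Put $\omega=1/(8\alpha)$, and fix $\omega'>0$ with $2\omega'\le\omega$ and $2d\omega'<(d-2\alpha)\omega$.

For dyadic $k\in[D_3/2,D]$, let $X_k$ be the largest $n\ge0$ such that some polygonal line from $x_u$, of length at most $c_2ns(k)$, visits $n$ Poisson vertices other than $u$ of weight greater than $k$. By \eqref{eq:vol}, $\P(X_k\ge n)\le2^{-n}$ if $c_2$ is small. Here and below, probabilities refer to the heavy Poisson vertices other than $u$. By the Mecke formula, they may be treated as independent of $u$ and $m(u)$. Call $u$ \emph{regular} if
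\[
X_k\le t^{\omega'}\max\big(1,\sqrt{w_u/k}\big)\qquad\text{for all these }k.
\]
This fails with probability at most $C(\log t)2^{-t^{\omega'}}\le Ct^{-2\alpha}$.

Let $D'=Dt^{-\omega}$. For $y\in[w_u,D']$, put $R(y)=\lceil t^{2\omega'}y/K\rceil$, so that $D_2/K\le R(y)\le S+1$. Assume that $\Omega$ holds and that $u$ is regular and not exposed. By \eqref{eq:euclid}, the graph ball of radius $R(y)$ about $u$ lies within Euclidean distance $C_1R(y)$ of $u$. We claim:
\begin{equation}\label{eq:claim}
\text{if no vertex of weight greater than $y$ lies within $C_1R(y)$ of $u$, then $u$ is trapped.}
\end{equation}

Let $A\ni u$ be a connected subset of this graph ball, and let $n=N_k(A\setminus\{u\})$. By \eqref{eq:euclid}, a tour of a spanning tree of $A$ gives a polygonal line from $x_u$ through these $n$ vertices, of length at most $C(|A|+nbL)$. Since $s(k)\ge k/K$ and $bL=o(D_3/K)$, it follows that $n\le X_k+C|A|/s(k)$. Summing over dyadic $k\in[D_3/2,y]$, and using regularity and $y^\kappa\le Kt^{-\kappa\omega}$, we get
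\[
w_{D_3}(A)\le Ct^{\omega'}y+C|A|y^\kappa\le CK\big(t^{-\omega'}R(y)+t^{-\kappa\omega}|A|\big).
\]
Now apply \eqref{eq:weight} with $k=D_3$. Its last term is $o(K(|A|+R(y)))$ if $\varepsilon<\kappa\theta/2$. For large $t_0$ this gives \eqref{eq:trap}, and proves \eqref{eq:claim}.

\emph{Step 3: sequences of heavier vertices.} Suppose in addition that $u$ is not trapped. By \eqref{eq:claim}, there are vertices with weights $w_u=y_0<y_1<\dots<y_n$, where $y_{n-1}\le D'<y_n$, such that for $i\ge1$ the $i$-th vertex lies within $C_1R(y_{i-1})$ of $u$. For $y\in[w_u,D']$, the intensity of the next weight $y'$ is at most
\[
CR(y)^d\mu(dy')\le Ct^{2d\omega'}(y/D)^{d-2\alpha}\,y^{2\alpha}\mu(dy')\le\frac1{8\alpha}y^{2\alpha}\mu(dy'),
\]
if $t_0$ is large. With $\beta=2\alpha-1/2$, we have
\[
\frac1{8\alpha}\int_y^\infty(y'/y)^\beta y^{2\alpha}\mu(dy')=\frac12.
\]
Since $(y_n/D')^\beta\ge1$, the expected number of such sequences is at most
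\[
\sum_{n\ge1}2^{-n}(w_u/D')^\beta=t^{-(1-\omega)\beta}\le t^{-2\alpha+3/4}.
\]
Add the probability that $u$ is not regular, and sum over dyadic ranges of $t$ using \eqref{eq:first}. We conclude that
\[
\Sigma(D_2,D)\le C\lambda D^{1-2\alpha}\Big(1+\sum_{t\text{ dyadic}}t^{2\alpha-1}\,t^{-2\alpha+3/4}\Big)\le C\lambda D^{1-2\alpha}.\qedhere
\]
\end{proof}

\section{Discussion and outlook}

In every case with a finite exponent treated here, $\gamma(\lambda)$ is governed by the chance that the root directly infects a vertex heavy enough to pass the infection on to another vertex of its own kind. The degree distribution determines how rare such vertices are. The graph distance between them determines how heavy they must be. The exponent of the configuration model appears when this distance is at most polylogarithmic in the weight, and a larger exponent appears when it is a power of the weight.

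Several questions are not settled by our arguments. The upper bounds hold for every $\nu$, but the lower bounds need $\nu\ge\nu_0$. For $\alpha>1$ we expect them to hold whenever $\mathbf G$ has an infinite component. We have not identified the power of the logarithm for $\delta<2$ and $\alpha>1$. For $\alpha\ge d/2$ we only prove decay faster than every power of $\lambda$. We have also not treated metastability on finite graphs. Finally, at $\delta=2$ graph distances should grow like a power of the Euclidean distance that depends on $\nu$. This suggests that the critical exponent then varies with the density, even when the dimension and the degree exponent are fixed.

\end{document}
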